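\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1(#1)}

\begin{document}

\title{A Short Proof of Optimal Mixing for\\ Lattice Triangulations of Thin Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each lattice triangulation $\si$ of an $n\times k$ rectangle the weight $\la^{|\si|}$, where $|\si|$ is its
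total edge length. Caputo, Martinelli, Sinclair and Stauffer proved that the edge-flip Glauber dynamics mixes in
$O(n^2)$ steps for every fixed $k$ and $\la\in(0,1)$. We give a short, elementary and self-contained proof of their
theorem. The proof also shows that the relaxation time has the optimal order $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Take the integer points of the rectangle $[0,n]\times[0,k]$. An \emph{edge} is a segment that joins two of these
points and contains no third one, and a \emph{triangulation} is a maximal family of pairwise non-crossing edges.
Let $\Omega=\Omega(n,k)$ be the set of triangulations. When the two triangles adjacent to an edge form a
parallelogram, the edge can be \emph{flipped}, that is, replaced by the other diagonal.
We take three classical facts for granted; see \cite{DRS,KZ}. Every triangle of a triangulation has area $\frac12$.
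Any two triangulations are connected by a sequence of flips. All triangulations have the same set $\Lambda$ of
edge midpoints, of cardinality
\[
   N=3nk+n+k .
\]
We write $\si_x$ for the edge of $\si$ with midpoint $x\in\Lambda$.

Let $|e|$ denote the $\ell_1$ length of an edge or a vector $e$. For $\la>0$ and $\si\in\Omega$ put
\[
   |\si|=\sum_{x\in\Lambda}|\si_x|,\qquad \mu(\si)=\frac{\la^{|\si|}}{Z},\qquad Z=\sum_{\eta\in\Omega}\la^{|\eta|}.
\]
One step of the \emph{Glauber dynamics} selects one of the $N$ edges uniformly at random. If the selected edge $e$
can be flipped to $e'$, the flip is made with probability
\begin{equation}\label{eq:rates}
   \frac{\la^{|e'|}}{\la^{|e|}+\la^{|e'|}} .
\end{equation}
In all other cases the triangulation is unchanged. The transition matrix $p$ of this chain is reversible with
respect to $\mu$. The \emph{mixing time} $\tmix$ is the least $t$ such that the total variation distance
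$\|p^t(\si,\cdot)-\mu\|$ is at most $1/4$ for all $\si\in\Omega$, and the \emph{relaxation time} $\trel$ is the
reciprocal of the spectral gap of $p$.

The model is due to Caputo, Martinelli, Sinclair and Stauffer \cite{CMSS15}. They showed that mixing is
exponentially slow for $\la>1$, proved that $\tmix=O(kn(k+n))$ for small $\la$, and conjectured the latter bound for
all $\la<1$. In \cite{CMSS16} they confirmed the conjecture for rectangles of fixed height. Our purpose is to give a
simpler proof of that result.

\begin{theorem}[\cite{CMSS16}]\label{thm:main}
Let $\la\in(0,1)$ and $k\ge1$. There is $C=C(\la,k)$ such that the Glauber dynamics on $\Omega(n,k)$ has
$\tmix\le Cn^2$ for every $n\ge1$.
\end{theorem}

We deduce it from the following bound, which appears to be new.

\begin{theorem}\label{thm:gap}
Let $\la\in(0,1)$ and $k\ge1$. There is $C=C(\la,k)$ such that $\trel\le Cn$ for every $n\ge 1$.
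\end{theorem}

Both bounds have the right order in $n$. For $\tmix$ this is shown in \cite{CMSS15}, and a test function that depends
on a single $\si_x$ gives $\trel\ge N$. Our constants are exponential in a power of $k$, so that, like
\cite{CMSS16}, we obtain nothing on the conjecture for squares.

The proof in \cite{CMSS16}, which is the only earlier one we know of, starts from Stauffer's estimates \cite{St} on
edge lengths and on vertical crossings under arbitrary boundary conditions. These rest on a delicate analysis of a
local Lyapunov function. The chain is then confined to triangulations with edges of length $O(\log n)$, and the
logarithmic Sobolev constant of the confined chain is bounded by a randomized multiscale recursion, with a separate
canonical paths argument at the last scale. The proof below uses no result of \cite{St} or \cite{CMSS16}, and it
involves no boundary conditions, confined chain, logarithmic Sobolev inequality or recursion over scales.
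Its main observation is that the edges passing over a vertical line can be flipped away at bounded cost,
\emph{whatever the rest of the triangulation is}. The reason is that the flips required form $2k$ Young diagrams,
apart from a family of bounded total weight. Theorem~\ref{thm:gap} follows from this by an argument of Efron--Stein
type. Once the sharp spectral gap is known, it is enough to control the expected \emph{total} length after $O(n^2)$
steps, and a single sum over triangles does that.

Several ingredients come from earlier work. Minimal parallelograms, and the order they induce on the edges with a given
midpoint, are found in \cite{Epp,CMSS15}; see \cite{SS} for the related partial order on flips. The plan of a burn-in
period followed by a functional inequality is that of \cite{CMSS16}, and common vertical lines are used to couple two
triangulations in both \cite{St} and \cite{CMSS16}. Our Lyapunov function is a global variant of Stauffer's
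\cite{St}, which also sums exponential weights along chains of decreasing flips. Ours gives less information and is
much easier to analyze. Proving a Poincar\'e inequality by martingale decomposition goes back to
\cite{ES,LY}, and the closest versions to ours are the coupling arguments of \cite{CCR,CRV}. Exchanging parts of two
independent samples is a device from disagreement percolation \cite{vdB}; it is combined with canonical paths in
\cite{CFJ}.

Section~\ref{sec:tools} sets up the geometry and defines the pruning of a triangulation along a vertical line.
Section~\ref{sec:paths} bounds the cost of pruning. Both theorems are proved in Section~\ref{sec:proof}.
From now on $\la\in(0,1)$, and $C$ denotes a constant that depends only on $\la$ and $k$ and may change from line to line.

\section{Main tools}\label{sec:tools}

\subsection{Minimal parallelograms}

The \emph{box} of an edge is the smallest axis-parallel rectangle containing it. The next lemma is well known, and
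we include a proof for completeness; see Figure~\ref{fig:par}.

\begin{lemma}\label{lem:geom}\leavevmode
\begin{enumerate}[i)]
\item A lattice triangle of area $\frac12$ lies in the box of one of its sides, called the \emph{long side}.
The length of this side is the sum of the other two lengths.
\item An edge $e$ with $|e|\ge2$ is the long side of exactly two such triangles, and they form a parallelogram $P(e)$.
If $|e|\ge3$ and the sides of $P(e)$ have lengths $a\le b$, then the other diagonal $e^-$ of $P(e)$ has length $b-a$.
\item Every lattice parallelogram of area $1$ equals $P(e)$ for one of its diagonals $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two vectors \emph{aligned} if they lie in a common closed quadrant. For $u,v\in\bbZ^2$,
\begin{equation}\label{eq:signs}
   |u_1v_2-u_2v_1|=1\quad\Longrightarrow\quad (u_1v_1)(u_2v_2)\ge0,
\end{equation}
because the product of two consecutive integers is nonnegative.

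i) Let $u,v,w$ be the side vectors, with $u+v+w=0$. If two of them are aligned, the third side is as required.
Otherwise each of the three pairs has a negative product in some coordinate. Two pairs use the same coordinate, say
$u_1v_1<0$ and $u_1w_1<0$. Then $v_1w_1>0$, so $v_2w_2<0$, contrary to \eqref{eq:signs}.

ii) By symmetry let $e$ join $0$ to $z$, with $z_1,z_2\ge1$ coprime. The third vertex $u$ must lie in the box of $e$ and
satisfy $u_1z_2-u_2z_1=\pm1$. With the plus sign there is exactly one solution $u$ in the box, the one with
$1\le u_1\le z_1$. With the minus sign the only solution is therefore $v=z-u$. The other diagonal has length $|u-v|$,
which equals $b-a$ unless the coordinates of $u-v$ have strictly opposite signs. In that case, say if $u_1>v_1$ and
$v_2>u_2$, we get $1\ge u_1v_2-u_2v_1\ge1+v_1+u_2$. This forces $u=(1,0)$, $v=(0,1)$ and $|e|=2$.

iii) Let $u,v$ be the side vectors. By \eqref{eq:signs} we may assume that they are aligned, after replacing $v$ by
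$-v$ if necessary. The diagonal with vector $u+v$ is then the long side of both halves.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray!35] (0,0) grid (3,2);
\draw[fill=gray!15] (0,0)--(2,1)--(3,2)--(1,1)--cycle;
\draw[very thick] (0,0)--(3,2);
\draw[thick,dashed] (1,1)--(2,1);
\begin{scope}[shift={(4.5,0.5)}]
\draw[gray!35] (0,0) grid (4,1);
\draw[fill=gray!15] (0,0)--(1,0)--(4,1)--(3,1)--cycle;
\draw[very thick] (0,0)--(4,1);
\draw[thick,dashed] (1,0)--(3,1);
\end{scope}
\end{tikzpicture}
\caption{The minimal parallelogram $P(e)$ and the edge $e^-$ (dashed) for two edges $e$ (bold).}
\label{fig:par}
\end{figure}

For $|e|\ge3$ let $a(e)\ge1$ be the length of the shorter side of $P(e)$. The edge $e^-$ has the same midpoint as $e$,
lies in the box of $e$, and satisfies
\begin{equation}\label{eq:drop}
   |e|-|e^-|=2a(e).
\end{equation}
By the lemma there are three kinds of flips. A \emph{decreasing} flip replaces some $e$ by $e^-$, an \emph{increasing}
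flip is the reverse of a decreasing one, and a \emph{neutral} flip exchanges the diagonals of a unit square. We use the
same words for the edges of a triangulation that admit such flips. An edge is decreasing or neutral if and only if it is
the long side of two triangles of the triangulation. An increasing edge is the long side of neither of its triangles,
since $b-a<b$. Boundary edges have length $1$ and are never long sides.

The \emph{history} $H(\si)$ of a triangulation is the set of all edges $\si_x,\si_x^-,(\si_x^-)^-,\dots$ with
$x\in\Lambda$, each sequence ending at its first edge of length at most $2$. It determines $\si$, since $\si_x$ is its
longest member with midpoint $x$. A decreasing flip of $e$ deletes $e$ from the history and changes nothing else in it.

\subsection{Cuts and pruning}

For $j\in\{0,\dots,n\}$, \emph{line $j$} is the vertical line with abscissa $j$. An edge \emph{straddles} $j$ if its
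endpoints lie strictly on opposite sides of line $j$. We call $j$ a \emph{cut} of $\si$ if no edge of $\si$ straddles $j$;
in particular $0$ and $n$ are always cuts. The triangulations with a cut at $j$ are exactly the concatenations
$A\oplus B$ of a triangulation $A$ of $[0,j]\times[0,k]$ and a triangulation $B$ of $[j,n]\times[0,k]$. Since lengths add,
\begin{equation}\label{eq:swap}
   \mu(A\oplus B)\,\mu(A'\oplus B')=\mu(A\oplus B')\,\mu(A'\oplus B).
\end{equation}

To \emph{prune} $\si$ at $j$, repeat the following step until $j$ is a cut: among the edges that straddle $j$, consider
those reaching furthest to the right, and flip a longest one, breaking ties by a fixed rule. Let $\Gamma_j(\si)$ be the
resulting path of triangulations, both ends included, and let $\pi_j\si$ be its last element.

\begin{lemma}\label{lem:prune}
Pruning is well defined and uses only decreasing flips, and
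\begin{equation}\label{eq:prune}
   H(\pi_j\si)=\{e\in H(\si):\ e\text{ does not straddle }j\}.
\end{equation}
If $j$ is not a cut of $\si$, then $H(\si)$ contains an edge from line $j-1$ to line $j+1$.
\end{lemma}

\begin{proof}
Let $e$ be the selected edge. It straddles $j$, so $|e|\ge3$ and $e$ lies in two triangles. If $e$ were not the long side
of one of them, that long side would straddle $j$, reach at least as far to the right as $e$, and be longer.
Hence $e$ is decreasing, and the procedure terminates. It deletes only straddling edges from the history. It deletes all
of them, because each member of $H(\pi_j\si)$ lies in the box of an edge of $\pi_j\si$.

Now let $e$ be the last edge flipped. The two new triangles cover $e$, and each lies on one side of line $j$. So their
common side is a unit segment of line $j$. As they have area $\frac12$, the endpoints of $e$ are on lines $j\pm1$.
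\end{proof}

Write $\pi_j\si=L_j\si\oplus R_j\si$, and let $\cF_j$ be the algebra of events generated by $L_j$. By \eqref{eq:prune},
the history of $L_j\si$ consists of the members of $H(\si)$ contained in $[0,j]\times[0,k]$, and likewise for
$R_j\si$ and $[j,n]\times[0,k]$. Hence $\cF_0\subset\cF_1\subset\dots\subset\cF_n$, where $\cF_0$ is trivial and $\cF_n$
contains all events. Moreover, by the lemma $j$ fails to be a cut exactly when $H(\si)$ contains an edge from line $j-1$
to line $j+1$. Thus
\begin{equation}\label{eq:meas}
   \{j\text{ is a cut}\}\in\cF_{j+1}\qquad(0\le j<n).
\end{equation}

\section{Estimates via pruning paths}\label{sec:paths}

The relaxation time is the best constant in the inequality $\var_\mu(f)\le\trel\,\cD(f)$ for $f:\Omega\to\mathbb R$, where
\[
   \cD(f)=\frac12\sum_{\eta,\eta'}\mu(\eta)p(\eta,\eta')\big(f(\eta)-f(\eta')\big)^2 .
\]
For $0\le j\le n$ define the local form
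\[
   \cE_j(f)=\sum_{\eta\to\eta'}\mu(\eta)\big(f(\eta)-f(\eta')\big)^2,
\]
where the sum runs over the decreasing and neutral flips that remove an edge with an endpoint on line $j$. Such a flip
has $p(\eta,\eta')\ge\frac1{2N}$, and it is counted for at most two values of $j$, however long the edge is. Therefore
\begin{equation}\label{eq:local}
   \sum_{j=0}^n\cE_j(f)\le8N\,\cD(f).
\end{equation}
Let $\si,\tau$ be independent with law $\mu$. We interpolate between them by the triangulations
\begin{equation}\label{eq:zeta}
   \zeta_j=L_j\si\oplus R_j\tau,\qquad 0\le j\le n,
\end{equation}
so that $\zeta_0=\tau$ and $\zeta_n=\si$. The goal of this section is to bound the cost of one step.

\begin{theorem}\label{thm:step}
For all $f:\Omega\to\mathbb R$ and $1\le j\le n$,
\[
   \bbE\big[(f(\zeta_j)-f(\zeta_{j-1}))^2\big]\le C\big(\cE_{j-1}(f)+\cE_j(f)\big).
\]
\end{theorem}

The main point is the following bound on the congestion of the pruning paths.

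\begin{lemma}\label{lem:count}
There is $K=K(\la,k)>1$ such that, for all $n$, $j$ and $\eta\in\Omega$,
\[
   \sum_{\si:\ \eta\in\Gamma_j(\si)}\la^{(|\si|-|\eta|)/2}\le K .
\]
\end{lemma}

\begin{proof}
Each $\si$ in the sum is determined by $S=H(\si)\setminus H(\eta)$, the set of edges flipped on the way from $\si$ to
$\eta$. By \eqref{eq:drop}, it contributes $\prod_{e\in S}\la^{a(e)}$, which we call the weight of $S$. All members of $S$
straddle $j$, so none is horizontal. We divide the edges that straddle $j$ into $2k+1$ classes. One class consists of the
edges of vertical extent at least $2$. The other edges are classified by the heights $(y,y')$ of their left and right
endpoints, where $|y-y'|=1$. Since weights multiply, it suffices to bound, for each class, the total weight of the
possible intersections of $S$ with that class.

\emph{Vertical extent at least $2$.} Let $u,v$ be the side vectors of $P(e)$, with $|u|=a(e)$. After a reflection their
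coordinates are nonnegative, and $2\le u_2+v_2\le k$. Since $|u_1v_2-u_2v_1|=1$, the case $u_2=0$ would give $v_2=1$,
which is excluded. So $u_2\ge1$ and $v_1\le u_1v_2+1\le ku_1+1$, whence
\[
   |e|\le u_1+v_1+k\le(k+1)(u_1+1)\le(k+1)\,a(e).
\]
At most $(k+1)^2\ell$ edges of length $\ell$ straddle $j$. The total weight of \emph{all} subsets of this class is therefore
\[
   \prod_e\big(1+\la^{a(e)}\big)\le\exp\Big((k+1)^2\sum_{\ell\ge1}\ell\,\la^{\ell/(k+1)}\Big)<\infty .
\]

\emph{The class $(y,y')$.} Write $[s,t]$ for the edge from $(s,y)$ to $(t,y')$. If $s<j<t$, the sides of $P([s,t])$ are
$[s+1,t]$, $[s,t-1]$ and two horizontal unit edges, so $a([s,t])=1$. If such an edge $[s,t]$ belongs to $H(\si)$, it is
flipped somewhere along $\Gamma_j(\si)$. At that moment $[s+1,t]$ and $[s,t-1]$ are present, so they too belong to $H(\si)$.
Thus the members of the class in $H(\si)$ form a Young diagram: they are the edges
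\[
   [s,t]\quad\text{with}\quad t>j,\ \ j-h_t\le s<j,\qquad\text{for some } h_{j+1}\ge h_{j+2}\ge\dots\ge0 .
\]
Let $r$ be the largest abscissa reached by an edge of $\eta$ that straddles $j$, with $r=j$ if there is none. Pruning
proceeds from right to left, so $S$ contains all edges of the diagram with $t>r$ and none with $t<r$. Those with $t=r$
that lie in $S$ are, for some $m\ge0$, the $m$ shortest edges $[s,r]$ of the class outside $H(\eta)$. Hence the
intersection of $S$ with the class is determined by $m$ and the integer partition $(h_{r+1},h_{r+2},\dots)$, and its weight
is $\la^{m+h_{r+1}+h_{r+2}+\cdots}$. By Euler's product formula for partitions, these weights sum to at most
\[
   \frac1{1-\la}\prod_{i\ge1}\frac1{1-\la^i}<\infty. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
With $K$ as above, the following hold for $0\le i,j\le n$.
\begin{enumerate}[i)]
\item $\mu(\pi_j\si=\eta)\le K\mu(\eta)$ for all $\eta\in\Omega$.
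\item $\mu(j\text{ is a cut}\mid\cF_j)\ge1/K$.
\item If $|i-j|=1$, then for all $f$,
\[
   \sum_{\si:\ i\text{ is a cut of }\si}\mu(\si)\big(f(\si)-f(\pi_j\si)\big)^2\le\frac K{1-\la}\,\cE_i(f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\pi_j\si=\eta$ then $\mu(\si)/\mu(\eta)=\la^{|\si|-|\eta|}\le\la^{(|\si|-|\eta|)/2}$, so i) follows from
Lemma~\ref{lem:count}. Summing i) over $\eta=A\oplus B$ with $A$ fixed gives
$\mu(L_j\si=A)\le K\mu(L_j\si=A,\ j\text{ is a cut})$, which is ii).

For iii), let $\Gamma_j(\si)=(\eta_0,\dots,\eta_m)$. Decreasing flips preserve the cut at $i$. So every edge flipped along
the path straddles $j$ but not $i$, and hence has an endpoint on line $i$. By Cauchy--Schwarz and the bound
$|\si|-|\eta_t|\ge2t$,
\begin{align*}
   \mu(\si)\big(f(\si)-f(\pi_j\si)\big)^2
   &\le\frac1{1-\la}\sum_{t<m}\la^{-t}\mu(\si)\big(f(\eta_t)-f(\eta_{t+1})\big)^2\\
   &\le\frac1{1-\la}\sum_{t<m}\la^{(|\si|-|\eta_t|)/2}\,\mu(\eta_t)\big(f(\eta_t)-f(\eta_{t+1})\big)^2 .
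\end{align*}
Now sum over $\si$. By Lemma~\ref{lem:count}, each term of $\cE_i(f)$ receives a total coefficient of at most $K/(1-\la)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:step}}]
The law of each $\zeta_j$ is at most $K^2\mu$. Indeed, by Lemma~\ref{lem:cost}~i) and \eqref{eq:swap},
\[
   \bbP(\zeta_j=A\oplus B)\le K^2\sum_{A',B'}\mu(A\oplus B')\,\mu(A'\oplus B)\le K^2\mu(A\oplus B).
\]
We pass from $\zeta_{j-1}$ to $\zeta_j$ through $\xi=\pi_j\zeta_{j-1}$ and $\xi'=\pi_{j-1}\zeta_j$. Since $\zeta_{j-1}$ has a
cut at $j-1$ and $\zeta_j$ has a cut at $j$, Lemma~\ref{lem:cost}~iii) gives
\[
   \bbE\big[(f(\zeta_{j-1})-f(\xi))^2\big]\le C\cE_{j-1}(f),\qquad
   \bbE\big[(f(\zeta_j)-f(\xi'))^2\big]\le C\cE_j(f).
\]
By \eqref{eq:prune}, both $\xi$ and $\xi'$ consist of $L_{j-1}\si$, then a triangulation of the column
$[j-1,j]\times[0,k]$, and then $R_j\tau$. Group the triangulations with cuts at $j-1$ and $j$ according to their
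restriction to the outside of this column. Each group $G$ is a copy of $\Omega(1,k)$. So $|G|\le C$, we have
$\mu(G)\le C\mu(\eta)$ for all $\eta\in G$, and $G$ is connected by flips of edges joining lines $j-1$ and $j$. When $\xi\in G$,
Cauchy--Schwarz along a simple path from $\xi$ to $\xi'$ gives
\[
   (f(\xi)-f(\xi'))^2\le|G|\sum_{\eta\to\eta'\text{ in }G}\big(f(\eta)-f(\eta')\big)^2,
\]
the sum being over decreasing and neutral flips. Also $\bbP(\xi\in G)\le K^3\mu(G)$ by Lemma~\ref{lem:cost}~i). Summing
over $G$ yields $\bbE[(f(\xi)-f(\xi'))^2]\le C\cE_j(f)$, and the three bounds together prove the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{High-level overview}

Started from $\eta$, the chain is close to equilibrium after about $\trel\log(1/\mu(\eta))$ steps. For the worst $\eta$
the logarithm has order $n^2$, but it is $O(n)$ as soon as $|\eta|=O(n)$. We first show that the total length falls to
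$O(n)$ within $O(n^2)$ steps. We then bound the variance of a function by its squared increments along the interpolation
\eqref{eq:zeta}, which together with Theorem~\ref{thm:step} gives $\trel=O(n)$. A further $O(n^2)$ steps therefore suffice.

\subsection{The burn-in period}

Let $\si^0,\si^1,\dots$ be the Glauber dynamics, started from an arbitrary triangulation.

\begin{lemma}\label{lem:burn}
There is $c_1=c_1(\la)$ such that $\bbE|\si^t|\le c_1N$ for all $t\ge c_1N(n+k)$.
\end{lemma}

\begin{proof}
Put $w(e)=\la^{-|e|}$ and
\[
   W(\si)=\sum_{x\in\Lambda}w(\si_x),\qquad V(\si)=\sum_{e\in H(\si),\ |e|\ge3}\big(w(e)+w(e^-)\big).
\]
Summing a geometric series at each midpoint for the upper bound, we have
\begin{equation}\label{eq:VW}
   W-\la^{-2}N\le V\le\frac2{1-\la}\,W .
\end{equation}
A neutral flip does not change $V$. Any other flip, from $e$ to $e'$, changes $V$ by $\pm(w(e)+w(e'))$, and its
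probability \eqref{eq:rates} equals $w(e)/(w(e)+w(e'))$. Hence the drift of $V$ at $\si$ is given by
\begin{equation}\label{eq:drift}
   N\,(pV-V)(\si)=\sum_{e\in\si\text{ increasing}}w(e)\ -\sum_{e\in\si\text{ decreasing}}w(e).
\end{equation}
We compare this with the sum
\[
   Q=\sum_{\text{triangles of }\si}\big(\la^{-a}+\la^{-b}-\la^{-c}\big),
\]
where $a\le b<c=a+b$ are the side lengths of the triangle. Collect the terms of $Q$ edge by edge. The coefficient of
$w(e)$ is $2$ if $e$ is increasing, $-2$ if $e$ is decreasing or neutral, and nonnegative otherwise. So
\eqref{eq:drift} is at most $Q/2+\la^{-2}N$. On the other hand $a\le c/2$ and $b\le c-1$, so
\[
   \la^{-a}+\la^{-b}-\la^{-c}\le\la^{-c/2}-(1-\la)\la^{-c}\le\frac1{2(1-\la)}-\frac{1-\la}2\,\la^{-c}.
\]
There are $2nk\le N$ triangles, and the sum of $\la^{-c}$ over them is at least $W/3$. Using \eqref{eq:VW} we conclude that
\[
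   pV\le\Big(1-\frac\epsilon N\Big)V+\beta,\qquad\text{where}\quad
   \epsilon=\frac{(1-\la)^2}{24},\quad\beta=\frac1{\la^2}+\frac1{4(1-\la)} .
\]
No edge is longer than $n+k$, so iterating gives
\[
   \bbE V(\si^t)\le e^{-\epsilon t/N}\,\frac{2N\la^{-(n+k)}}{1-\la}+\frac{\beta N}\epsilon .
\]
For $t\ge\epsilon^{-1}\log(1/\la)\,N(n+k)$ this is at most $N$ times a constant depending on $\la$. The lemma follows
because $|\si|\log(1/\la)\le W(\si)\le V(\si)+\la^{-2}N$.
\end{proof}

\subsection{Decomposition of the variance}

We return to the independent samples $\si,\tau$ from $\mu$ and the interpolation \eqref{eq:zeta}. Let $K$ be as in
Lemma~\ref{lem:count}, and put $\rho=\sqrt{1-K^{-2}}<1$.

\begin{lemma}\label{lem:ES}
For $f:\Omega\to\mathbb R$ let $\Delta_j=f(\zeta_j)-f(\zeta_{j-1})$. Then
\[
   \var_\mu(f)\le\frac1{(1-\rho)^2}\sum_{j=1}^n\bbE[\Delta_j^2].
\]
\end{lemma}

\begin{proof}
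Let $d_i=\mu(f\mid\cF_i)(\si)-\mu(f\mid\cF_{i-1})(\si)$, so that $\var_\mu(f)=\sum_{i=1}^n\bbE[d_i^2]$. Fix $i$, and let
$J\le n$ be the least $j\ge i$ that is a cut of both $\si$ and $\tau$.

Exchange the parts of $\si$ and $\tau$ to the right of line $J$. This changes neither $J$ nor $d_i$. It is thus an
involution, it preserves the law of $(\si,\tau)$ by \eqref{eq:swap}, and it turns $\si$ into $\zeta_J$. Hence
$\bbE[d_i^2]=\bbE[d_if(\si)]=\bbE[d_if(\zeta_J)]$. Moreover $\bbE[d_if(\zeta_{i-1})]=0$, since $\zeta_{i-1}$ is a function
of $L_{i-1}\si$ and $\tau$. Subtracting,
\begin{equation}\label{eq:tele}
   \bbE[d_i^2]=\bbE\big[d_i\,(f(\zeta_J)-f(\zeta_{i-1}))\big]=\sum_{j=i}^n\bbE\big[d_i\,\ind{J\ge j}\,\Delta_j\big].
\end{equation}
For $j\ge i$, the pair $(L_j\si,L_j\tau)$ determines $d_i$ and, by \eqref{eq:meas}, whether $J\ge j$. Given this pair,
$j$ is a cut of both $\si$ and $\tau$ with probability at least $K^{-2}$, by independence and Lemma~\ref{lem:cost}~ii).
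By induction on $j$ it follows that
\[
   \bbE\big[d_i^2\,\ind{J\ge j}\big]\le\rho^{2(j-i)}\,\bbE[d_i^2].
\]
Cauchy--Schwarz in each term of \eqref{eq:tele} now gives
$\bbE[d_i^2]^{1/2}\le\sum_{j\ge i}\rho^{j-i}\,\bbE[\Delta_j^2]^{1/2}$, and a second application gives
\[
   \bbE[d_i^2]\le\frac1{1-\rho}\sum_{j=i}^n\rho^{j-i}\,\bbE[\Delta_j^2].
\]
Summing over $i$ finishes the proof.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gap}}]
Lemma~\ref{lem:ES}, Theorem~\ref{thm:step} and \eqref{eq:local} give
\[
   \var_\mu(f)\le C\sum_{j=0}^n\cE_j(f)\le CN\,\cD(f)
\]
for all $f$, and $N\le5kn$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The update at a given midpoint is a conditional expectation under $\mu$. So $p$ is an average of orthogonal projections
in $L^2(\mu)$, and its eigenvalues are nonnegative. Bounding total variation by the $L^2(\mu)$ distance, we obtain the
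standard estimate
\begin{equation}\label{eq:L2}
   \|p^t(\eta,\cdot)-\mu\|\le\tfrac12\,\mu(\eta)^{-1/2}\,e^{-t/\trel}\qquad(\eta\in\Omega).
\end{equation}
Let $t_0=\lceil c_1N(n+k)\rceil\le Cn^2$. By Lemma~\ref{lem:burn} and Markov's inequality, $|\si^{t_0}|\le8c_1N$ with
probability at least $7/8$, for every initial state. An edge is determined by its midpoint and its vector, so
\[
   Z\le\Big(\sum_{v\in\bbZ^2}\la^{|v|}\Big)^N\le e^{Cn}.
\]
Thus every $\eta$ with $|\eta|\le8c_1N$ has $\mu(\eta)\ge e^{-Cn}$. By \eqref{eq:L2} and Theorem~\ref{thm:gap}, there is
$t_1\le Cn^2$ such that $\|p^{t_1}(\eta,\cdot)-\mu\|\le1/8$ for all such $\eta$. The Markov property at time $t_0$ gives
\[
   \|p^{t_0+t_1}(\si^0,\cdot)-\mu\|\le\tfrac18+\tfrac18=\tfrac14\qquad\text{for all }\si^0\in\Omega,
\]
and so $\tmix\le t_0+t_1\le Cn^2$.
\end{proof}

\end{document}
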